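\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Differential equations by integration by parts]{The differential equations of the classical matrix ensembles by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rahman and Forrester found linear differential equations for the density and resolvent of the Jacobi ensemble, of order three for $\beta=2$ and of order five for $\beta=1$ and $4$. We give a self-contained proof that can be checked by hand. Its main point is that the fifth-order operator factorises. For $\beta=1$, a second-order operator maps the density to a weighted mean square of a characteristic polynomial, and this mean square obeys the same general third-order equation that settles the case $\beta=2$. Integration by parts supplies both factors, the inhomogeneous terms, and the passage to $\beta=4$. It also yields an equation of order $\beta+1$ for every even $\beta$ and for the dual coupling $4/\beta$. The Laguerre and Gaussian cases follow as limits.
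\end{abstract}

\maketitle

\section{Introduction}\label{s1}
The eigenvalue density of an invariant random matrix ensemble is a weighted moment of a characteristic polynomial. To fix notation, take the Jacobi weight $w(x)=x^a(1-x)^b$ on $(0,1)$ with $a,b>-1$, let $\beta=2\kappa>0$, and put
\begin{equation}\label{eq:mu}
\mu_N=\prod_{l=1}^Nw(x_l)\prod_{1\leq j<k\leq N}|x_k-x_j|^\beta,\qquad C_N=\int\mu_N .
\end{equation}
Unmarked integrals are over the unit cube, and $\mean{\,\cdot\,}$ is the average with respect to $\mu_N/C_N$. The density is
\begin{equation}\label{eq:rho}
\rho(x)=\frac{N}{C_N}\,w(x)\int\prod_{l=1}^{N-1}|x-x_l|^\beta\,\mu_{N-1},
\end{equation}
and its moments and resolvent are
\[
m_k=\int_0^1t^k\rho(t)\,\mathrm{d}t,\qquad W(x)=\int_0^1\frac{\rho(t)}{x-t}\,\mathrm{d}t .
\]

Linear differential equations for $\rho$ and $W$, of an order independent of $N$, were first obtained from orthogonal polynomials. This was done for the Gaussian and Laguerre unitary ensembles in \cite{LM79,GT05}, and for the Gaussian orthogonal and symplectic ensembles in \cite{WF14}; see also \cite{Le09,Na18}. A derivation of this kind for all the classical weights at $\beta=2$ is given in \cite[App.~A]{FRS26}.

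The Jacobi equations for $\beta=1,2$ and $4$ are the main result of Rahman and Forrester \cite[Theorems 2.1 and 2.2]{RF21}. Their proof, which is also that of \cite{Ra23}, draws on four earlier results. A duality from Jack polynomial theory \cite{Ka93,Fo10} turns \eqref{eq:rho} into an analytically continued $\beta$-fold integral. That integral satisfies a first-order system \cite{Fo93}, from which four unknowns are eliminated when $\beta=4$, with an outcome that is only partly displayed because of its length. The resolvent equation then requires the explicit forms of $m_1,\dots,m_4$. Lastly, a duality of the moments \cite{DP12,FLD16} gives $\beta=1$.

We avoid the first three of these inputs and prove the fourth in a paragraph. We also avoid the fifth-order elimination, by starting from $\beta=1$. There \eqref{eq:rho} involves the mean of $|P|$, where $P$ is the characteristic polynomial. The mean of $P$ itself satisfies a second-order equation. Inserting the sign of $P$ adds only a boundary term, which arises when an eigenvalue meets $x$ and is a mean of $P^2$ with one eigenvalue fewer. The mean of $P^2$ satisfies a third-order equation for every $\beta$, and this equation is needed anyway for the density at $\beta=2$. The fifth-order operator is the product of the two.

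The tools have a long history. Integration by parts in Selberg integrals goes back to Aomoto \cite{Ao87}, who evaluated the mean of $P$, and its use with the insertion $P(y)^{-\kappa}$ occurs in \cite{Ka93}. Expanding such an identity about $y=x$, as in Lemma~\ref{L1}, is the fusion procedure of conformal field theory \cite{BDIZ91,Du15}. Equations of order $n+1$ for the mean of $P^n$ are instances of the Belavin--Polyakov--Zamolodchikov equations, whose derivation from loop equations is studied in \cite{MS17}. The moment duality is deduced from a symmetry of the loop equations in \cite[Prop.~4.2]{Fo21}; see also \cite{FRW17}. To our knowledge, the boundary identity of Lemma~\ref{L5} and the resulting factorisation have not been recorded before. None of the works just cited is needed in the proofs.

\subsection*{Outline and key results}
In \S\ref{s2.1} we derive the equations for the means of $P^n$. In \S\ref{s2.2} we show how to pass between $\rho$ and $W$, and between $\beta$ and $4/\beta$. Theorems~\ref{T1} and~\ref{T2} of \S\ref{s2.3} are the two theorems of Rahman and Forrester, for all $N\geq1$ and $a,b>-1$, with their inhomogeneous terms. General even $\beta$ is treated in \S\ref{s2.4}, and the Laguerre and Gaussian limits in \S\ref{s2.5}. Appendix~\ref{A} multiplies out the fifth-order operator to the form printed in \cite{RF21}.

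\section{Differential Equations}\label{s2}
We write $\partial=\mathrm{d}/\mathrm{d}x$. Products of operators are compositions, so that $\partial\sigma$ is the map $f\mapsto(\sigma f)'$. Throughout,
\begin{gather*}
\sigma=x(1-x),\qquad T=\kappa\sigma\partial,\\
A=a+1-\kappa,\qquad B=b+1-\kappa,\qquad d=A+B,\qquad r=A(1-x)-Bx .
\end{gather*}
With $\mu=\mu_M$ and $\partial_j=\partial/\partial x_j$, the product rule gives, for any functions $\xi(t)$ and $F(x_1,\dots,x_M)$,
\begin{equation}\label{eq:ibp}
\frac1\mu\sum_j\partial_j\big(\xi(x_j)F\mu\big)=\sum_j\xi(x_j)\partial_jF+F\sum_j\frac{(\xi w)'(x_j)}{w(x_j)}+\kappa F\sum_{j\neq l}\frac{\xi(x_j)-\xi(x_l)}{x_j-x_l}.
\end{equation}
Since $\mu$ is locally absolutely continuous in each variable, the left-hand side integrates to zero against $\mu$ whenever $\xi(x_j)F\mu$ vanishes at $x_j=0,1$ and the terms are integrable.

\subsection{Moments of the characteristic polynomial}\label{s2.1}
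Let $n$ be a positive integer and $P(x)=\prod_{j=1}^M(x-x_j)$. Define $F_p$ by the formal power series
\begin{equation}\label{eq:F}
F=P(x)^n\prod_{j=1}^M\Big(1-\frac{s}{x-x_j}\Big)^{-\kappa}=\sum_{p\geq0}F_p\,s^p .
\end{equation}
Thus $F_0=P^n$ and $F_1=\kappa P^{n-1}P'$, and $F_p$ is a polynomial in $x,x_1,\dots,x_M$ for $p\leq n$.

\begin{lemma}\label{L1}
For $0\leq p\leq n$, define
\[
v_p=\sigma^p\big(x^A(1-x)^B\big)^{n/\beta}\int F_p\,\mu_M,\qquad\gamma_p=(\kappa M+p-1)(d+\kappa M+\kappa+n-p),
\]
and set $v_{-1}=v_{n+1}=0$. Then, for $0\leq p\leq n$ and $0<x<1$,
\begin{equation}\label{eq:sys}
(p+1)(n-p)\,v_{p+1}=\big[T+(p-\tfrac n2)r+p(n-p)\sigma'\big]v_p+\gamma_p\,\sigma v_{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x-s$, $G=P'/P$ and $\tau=(\sigma w)'/w=r+\kappa\sigma'$. Apply \eqref{eq:ibp} to \eqref{eq:F} with
\[
\xi(t)=\frac{\sigma(t)}{y-t}=\frac{\sigma(y)}{y-t}-\sigma'(y)-(y-t).
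\]
Since $\partial_jF/F=\kappa/(y-x_j)-(n+\kappa)/(x-x_j)$, the right-hand side of \eqref{eq:ibp} is $F$ times the sum of
\begin{align*}
\sum_j\frac{\tau(x_j)}{y-x_j}&=\tau(y)G(y)+(d+2\kappa)M,\\
(1+\kappa)\sum_j\frac{\sigma(x_j)}{(y-x_j)^2}&=-(1+\kappa)\big[\sigma(y)G'(y)+\sigma'(y)G(y)+M\big],\\
-(n+\kappa)\sum_j\frac{\sigma(x_j)}{(y-x_j)(x-x_j)}&=(n+\kappa)\Big[\frac{\sigma(x)G(x)-\sigma(y)G(y)}{s}+M\Big],\\
\kappa\sum_{j\neq l}\frac{\xi(x_j)-\xi(x_l)}{x_j-x_l}&=\kappa\big[\sigma(y)\big(G(y)^2+G'(y)\big)+M(M-1)\big].
\end{align*}
Regarding $F$ as a function of $x$ and $s$, we have
\[
\partial_sF=\kappa G(y)F,\qquad\partial_s^2F=\kappa\big(\kappa G(y)^2-G'(y)\big)F,\qquad(\partial_x+\partial_s)F=(n+\kappa)G(x)F .
\]
Hence $\kappa$ times the right-hand side of \eqref{eq:ibp} equals
\[
\sigma(y)\partial_s^2F+(r-\sigma')(y)\,\partial_sF+\frac{\kappa\sigma(x)(\partial_x+\partial_s)F-(n+\kappa)\sigma(y)\partial_sF}{s}+\gamma_1F .
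\]
Now substitute $\sigma(y)=\sigma-\sigma's-s^2$ and $(r-\sigma')(y)=r-\sigma'+(d-2)s$, and take the coefficient of $s^{p-1}$. Noting that $\gamma_p=\gamma_1+(p-1)(d+\kappa+n-p)$, we obtain
\begin{multline}\label{eq:point}
\kappa\sigma\,\partial_xF_p+p\big[r+(n+\kappa-p)\sigma'\big]F_p+\gamma_pF_{p-1}-(p+1)(n-p)\sigma F_{p+1}\\
=\frac\kappa\mu\sum_j\partial_j\big(\sigma(x_j)H_{p,j}\,\mu\big),
\end{multline}
where $F_{-1}=0$ and $H_{p,j}$ is the coefficient of $s^{p-1}$ in $F/(y-x_j)$. The quotient $H_{p,j}/P^n$ has poles of order at most $p$ in each $x-x_l$, so $H_{p,j}$ is a polynomial for $p\leq n$. The right-hand side of \eqref{eq:point} therefore integrates to zero against $\mu$. Multiplying the integrated identity by $\sigma^p(x^A(1-x)^B)^{n/\beta}$ gives \eqref{eq:sys}.
\end{proof}

Only the cases $n=1$ and $2$ are needed for the two theorems.

\begin{lemma}\label{L2}
Define
\[
Q_n=A^2(1-x)+B^2x-(d+2\kappa M)(d+2\kappa M+2\kappa+2n-2)\,\sigma .
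\]
Then $v_0$ is annihilated by
\begin{alignat}{2}
&4T^2-Q_1,&\qquad&n=1,\label{eq:n1}\\
&(T+\sigma')(T^2-Q_2)+(1+\tfrac\kappa2)\,\sigma Q_2',&&n=2.\label{eq:n2}
\end{alignat}
\end{lemma}

\begin{proof}
We have $r'=-d$ and $r^2=A^2(1-x)+B^2x-d^2\sigma$. Thus
\[
Q_n=r^2-\Lambda\sigma,\qquad\Lambda=4\gamma_1+2d(\kappa+n-1).
\]
For $n=1$, eliminating $v_1$ from \eqref{eq:sys} gives the operator $(T+\frac r2)(T-\frac r2)+\gamma_1\sigma$, which is one quarter of \eqref{eq:n1}. For $n=2$, eliminating $v_1$ and $v_2$ gives
\[
(T+r)(T+\sigma')(T-r)+2\gamma_1(T+r)\sigma+2\gamma_2\sigma(T-r),\qquad\gamma_2=\gamma_1+d+\kappa .
\]
By the relations
\[
[T+r,T+\sigma']=\kappa(d-2)\sigma,\qquad(T+r)(T-r)=T^2-Q_2+(\kappa d-\Lambda)\sigma,\qquad T\sigma=\sigma(T+\kappa\sigma'),
\]
this operator is $(T+\sigma')(T^2-Q_2)$ plus $\sigma$ times
\[
(\kappa d-\Lambda)\big(T+(1+\kappa)\sigma'\big)+2\gamma_1(T+r+\kappa\sigma')+\big(2\gamma_1+(2+\kappa)d\big)(T-r).
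\]
The terms in $T$ cancel, leaving $(1+\frac\kappa2)(-2dr-\Lambda\sigma')=(1+\frac\kappa2)Q_2'$.
\end{proof}

\subsection{Spectral moments and the resolvent}\label{s2.2}
We next apply \eqref{eq:ibp}, with $M=N$, to the power sums $\pi_k=\sum_jx_j^k$. Note that $\pi_0=N$ and $\mean{\pi_k}=m_k$.

\begin{lemma}\label{L3}
\textup{(i)} For $k\geq0$, the ratio $m_k/N$ is a rational function of $(\kappa,N,a,b)$ which is invariant under
\[
(\kappa,N,a,b)\mapsto(1/\kappa,-\kappa N,-a/\kappa,-b/\kappa).
\]
\textup{(ii)} For $a>1$,
\begin{equation}\label{eq:neg}
m_{-1}=\frac{N\big(a+b+1+\kappa(N-1)\big)}{a},\qquad m_{-2}=\frac{a(a+b)+\kappa(am_{-1}-1)}{(a-1)(a+\kappa)}\,m_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
(i) Given a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $k\geq1$, take $\xi(t)=t^{\lambda_1}(1-t)$ and $F=\pi_{\lambda_2}\cdots\pi_{\lambda_\ell}$. If the diagonal terms $\xi'(x_j)$ are included in the double sum, \eqref{eq:ibp} gives
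\begin{equation}\label{eq:loop}
\Big\langle\sum_j\xi(x_j)\partial_jF+F\sum_j\Big[(1-\kappa)\xi'+\frac{\xi w'}{w}\Big](x_j)+\kappa F\sum_{j,l}\frac{\xi(x_j)-\xi(x_l)}{x_j-x_l}\Big\rangle=0,
\end{equation}
where $\xi w'/w=at^{\lambda_1-1}-(a+b)t^{\lambda_1}$. The three terms are polynomials in $\pi_0,\pi_1,\dots$, whose monomials have respectively $\ell-1$, $\ell$ and $\ell+1$ factors. So \eqref{eq:loop} is preserved, up to an overall factor, by
\[
(\kappa,a,b)\mapsto(1/\kappa,-a/\kappa,-b/\kappa),\qquad\pi_i\mapsto-\kappa\pi_i\quad(i\geq0).
\]
Let $\mathbf{u}_k$ be the vector of the averages $\mean{\pi_{\lambda_1}\cdots\pi_{\lambda_\ell}}$, indexed by the partitions of $k$. The equations \eqref{eq:loop} read
\[
\big((a+b)I+X_k\big)\mathbf{u}_k=Y_k\mathbf{u}_{k-1},\qquad\mathbf{u}_0=1,
\]
where the matrix $X_k$ is polynomial in $\kappa,N$, and $Y_k$ is polynomial in $\kappa,N,a$. The determinant on the left is monic in $a+b$. There is thus a unique solution in rational functions, and it inherits the symmetry. For given $\kappa,N$ and $k$ it equals the vector of averages apart from finitely many values of $a+b$, where the averages are determined by continuity.

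(ii) Take $(\xi,F)$ to be $(1-t,1)$, $(1-t,\pi_{-1})$ and $(t^{-1}-1,1)$ in turn. The first choice gives $m_{-1}$, and the other two give
\[
a\mean{\pi_{-1}^2}=am_{-1}^2+m_{-2}-m_{-1},\qquad(a-1+\kappa)m_{-2}=(a+b)m_{-1}+\kappa\mean{\pi_{-1}^2}.
\]
Eliminating $\mean{\pi_{-1}^2}$ gives $m_{-2}$.
\end{proof}

Part (i) allows us to assume that $a$ and $b$ are large, so that the endpoints make no contribution.

\begin{lemma}\label{L4}
Fix $\beta$. Let $\cD$ be a differential operator whose coefficients are polynomials in $x,N,a,b$, the leading one being a non-zero constant times a power of $\sigma$. Suppose that for all large $N,a,b$, the density, extended by zero, satisfies $\cD\rho=0$ as a distribution on $\mathbb{R}$.
\begin{enumerate}
\item[(i)] For all $N\geq1$ and $a,b>-1$, the function $\cD W$ is a polynomial in $x$, and $\cD\rho=0$ on $(0,1)$.
\item[(ii)] If $R$ is a polynomial in $x,N,a,b$ and $\cD W/N=R$ for all large $N,a,b$, then this holds for all $N\geq1$ and $a,b>-1$.
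\item[(iii)] The same conclusions hold for the ensemble with coupling $4/\beta$, once $(N,a,b)$ is replaced by $(-N/\kappa,-\kappa a,-\kappa b)$ in $\cD$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
On compactly supported distributions, the Stieltjes transform commutes with $\partial$, and it commutes with multiplication by $x$ up to an additive constant. So $\cD W$ is a polynomial for large $N,a,b$.

Insert $W=\sum_{k\geq0}m_kx^{-k-1}$. By Lemma~\ref{L3}(i), the coefficient of each power of $x$ in $\cD W/N$ is rational in $N,a,b$, and so is determined by its values at large parameters. This proves the assertions about $W$ in (i) and (ii), and the invariance in Lemma~\ref{L3}(i) proves those in (iii).

Finally, if $\cD W$ is a polynomial, then taking the jump $W(x-\mathrm{i}0)-W(x+\mathrm{i}0)=2\pi\mathrm{i}\rho(x)$ shows that $\cD\rho=0$ as a distribution. As $\cD$ has no singular point in $(0,1)$, the equation holds there classically.
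\end{proof}

\subsection{The Jacobi ensemble differential equations}\label{s2.3}
In both theorems the inhomogeneous term is a polynomial of low degree, which we identify at the endpoints. If $a>5$, then $W$ and its first five derivatives are bounded as $x\uparrow0$, and
\begin{equation}\label{eq:W0}
W(x)=-m_{-1}-m_{-2}\,x+{\rm O}(x^2),\qquad W'(x)=-m_{-2}+{\rm O}(x).
\end{equation}
The reflection $(x,a,b)\mapsto(1-x,b,a)$ changes the sign of $W$ and of the operators $\cD_{\beta,N}$ below. It therefore fixes $\cD_{\beta,N}W$, and only the endpoint $x=0$ has to be examined.

\begin{theorem}\label{T1}
Define $Q=a^2(1-x)+b^2x-[(a+b+2N)^2-4]\sigma$ and
\begin{align}
\cD_{2,N}&=\partial\sigma\big[(\sigma\partial)^2-Q\big]+\tfrac32\sigma Q'\nonumber\\
&=\sigma^3\partial^3+4\sigma^2\sigma'\partial^2+\sigma(2-10\sigma-Q)\partial-\sigma'Q+\tfrac12\sigma Q'.\label{eq:D2}
\end{align}
Then, for $\beta=2$, $N\geq1$ and $a,b>-1$,
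\[
\cD_{2,N}\,\rho=0\ \text{ on }(0,1),\qquad\cD_{2,N}\frac{W}{N}=(a+b+N)\big(a(1-x)+bx\big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L4} we may take $a,b>5$, so that $\rho\in C^3(\mathbb{R})$. With $\kappa=1$, $n=2$ and $M=N-1$, the function $v_0$ is proportional to $\rho$, and \eqref{eq:n2} is $\cD_{2,N}$. Hence $\cD_{2,N}\rho=0$, and $\cD_{2,N}W$ is a polynomial.

The operator raises the order at infinity by at most three, and the terms of order $x^2$ in $\cD_{2,N}\,x^{-1}$ cancel. So the polynomial has degree at most one. By \eqref{eq:W0} and \eqref{eq:neg}, its value at $0$ is $a^2m_{-1}=aN(a+b+N)$. By reflection, its value at $1$ is $bN(a+b+N)$.
\end{proof}

For $\beta=1$ and $4$ we use the parameters of \cite{RF21},
\begin{gather*}
(a_1,b_1,N_1)=(-2a,-2b,-N/2),\qquad(a_4,b_4,N_4)=(a,b,N),\\
\tilde a=a_\beta(a_\beta-2),\qquad\tilde b=b_\beta(b_\beta-2),\qquad\tilde c=a_\beta+b_\beta+4N_\beta-1 .
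\end{gather*}
They enter the operators only through the quadratic
\[
V=\tilde a(1-x)+\tilde bx-(\tilde c^2-9)\sigma .
\]

\begin{lemma}\label{L5}
Define $\cL=4\partial\sigma^2\partial-V$. Then, for $\beta=1$, $N\geq2$ and $0<x<1$,
\begin{equation}\label{eq:key}
\cL\rho=\frac{24N(N-1)}{C_N}\,\sigma^2w^2g,\qquad g(x)=\int\prod_{l=1}^{N-2}(x-x_l)^2\,\mu_{N-2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\kappa=\frac12$, $n=1$ and $M=N-1$. We integrate \eqref{eq:point} against $\varepsilon\mu$ in place of $\mu$, where $\varepsilon=\operatorname{sgn}P(x)$. Put
\[
f_0=\int\varepsilon F_0\,\mu=\int|P|\,\mu,\qquad f_1=\int\varepsilon F_1\,\mu=\tfrac12\int\varepsilon P'\mu,
\]
so that $\rho=Nwf_0/C_N$. Since $|P|$ is locally Lipschitz, $f_0'=2f_1$, and the equation with $p=0$ is unchanged.

For $p=1$ we have $H_{1,j}=P/(x-x_j)$. On the hyperplane $x_j=x$, where $\varepsilon$ changes sign,
\[
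P'=H_{1,j}=\prod_{l\neq j}(x-x_l),\qquad\mu_M=w(x)\prod_{l\neq j}|x-x_l|\;\mu_{M-1}.
\]
Splitting each $x_j$-integral at $x$ therefore gives
\[
f_1'=\int\varepsilon\,\partial_xF_1\,\mu+Mwg,\qquad\int\varepsilon\,\partial_j\big(\sigma(x_j)H_{1,j}\,\mu\big)=2\sigma wg .
\]
Thus \eqref{eq:point} becomes
\[
\tfrac12\sigma f_1'+(r+\tfrac12\sigma')f_1+\gamma_1f_0=\tfrac32M\sigma wg .
\]
Here $x^A(1-x)^B=\sigma^{1/2}w$, and the elimination that led to \eqref{eq:n1} now yields
\[
(4T^2-Q_1)\big(\sigma^{1/2}wf_0\big)=6M\sigma^{5/2}w^2g .
\]
Since $4A^2=\tilde a+1$, $4B^2=\tilde b+1$ and $\tilde c=-(2a+2b+2N+1)$, we have $4Q_1=V+1-8\sigma$. Consequently
\[
4\sigma^{-1/2}(4T^2-Q_1)\sigma^{1/2}=(2\sigma\partial+\sigma')^2-(V+1-8\sigma)=\cL,
\]
which proves \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{T2}
For $\beta=1$ or $4$, let $\eta=\tilde c-2N_\beta$ and define $\cD_{\beta,N}=\cK\cL$, where $\cL=4\partial\sigma^2\partial-V$ and
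\[
\cK=\sigma^3\partial^3+2\sigma^2\sigma'\partial^2-\sigma(V+2-8\sigma)\partial-\sigma'(V+4\sigma)+\tfrac32\sigma V'.
\]
Then, for $N\geq1$ and $a,b>-1$, we have $\cD_{\beta,N}\,\rho=0$ on $(0,1)$ and
\begin{align}
\cD_{\beta,N}\frac WN&=\eta\,\sigma\Big[(a_\beta+b_\beta)(a_\beta+b_\beta-2)\big(a_\beta(1-x)+b_\beta x\big)\nonumber\\
&\qquad\quad+4N_\beta\eta\big(2a_\beta(1-x)+2b_\beta x-1\big)\nonumber\\
&\qquad\quad-a_\beta b_\beta(a_\beta+b_\beta-6)-4(a_\beta+b_\beta-1)\Big]\nonumber\\
&\quad-\eta\big[a_\beta(a_\beta-2)^2(1-x)^2+b_\beta(b_\beta-2)^2x^2\big].\label{eq:R}
\end{align}
\end{theorem}

\begin{proof}
For $\kappa=\frac12$, the substitution in Lemma~\ref{L4}(iii) turns $(a_1,b_1,N_1)$ into $(a_4,b_4,N_4)$. By that lemma it suffices to treat $\beta=1$, with $N\geq3$ and $a,b>5$.

First consider the density. Apply Lemma~\ref{L2} with $\kappa=\frac12$, $n=2$ and $M=N-2$. Then $v_0=\sigma w^2g$ and $4Q_2=V+1$. Multiplying \eqref{eq:n2} by $8\sigma$ on the left and by $\sigma^{-1}$ on the right, we see that $\sigma^2w^2g$ is annihilated by
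\[
\partial\sigma\big[(\sigma\partial-\sigma')^2-V-1\big]+\tfrac52\sigma V'=\partial\sigma\big[\sigma^2\partial^2-\sigma\sigma'\partial-2\sigma-V\big]+\tfrac52\sigma V'=\cK .
\]
So $\cK\cL\rho=0$ by \eqref{eq:key}. This holds on all of $\mathbb{R}$, because $\sigma^2w^2g\in C^3(\mathbb{R})$, and $\rho\in C^2(\mathbb{R})$ by the formulas for $f_0'$ and $f_1'$ above.

It follows that $R=\cK\cL W/N$ is a polynomial. At infinity, $\cL W$ is a multiple of $x$ plus ${\rm O}(1)$. The operator $\cK$ raises the order by at most three, and the terms of order $x^4$ in $\cK x$ cancel. Hence $\deg R\leq3$. The right-hand side of \eqref{eq:R} also has degree at most three and is fixed by the reflection. It is thus enough to compare values and first derivatives at $x=0$.

Abbreviate $\alpha=a_\beta$, $u=a_\beta+b_\beta$ and $\nu=N_\beta\eta-1$. From \eqref{eq:neg} and $\tilde c^2=(u-1)^2+8N_\beta\eta$,
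\[
\frac{m_{-1}}N=\frac\eta\alpha,\qquad\frac{m_{-2}}{m_{-1}}=\frac{\alpha u+2\nu}{(\alpha-1)(\alpha+2)},\qquad-\tfrac12V'(0)=\alpha(u-2)+4\nu .
\]
Modulo ${\rm O}(x^2)$, the two factors act on $1$ and $x$ by
\begin{alignat*}{2}
\cL1&=-\tilde a-V'(0)x,&\qquad\cL x&=(8-\tilde a)x,\\
\cK1&=-\tilde a+\big(2\tilde a-4+\tfrac12V'(0)\big)x,&\cK x&=-2(\tilde a+1)x .
\end{alignat*}
The coefficient of $\partial^j$ in $\cK\cL$ is divisible by $x^j$, so only the terms shown in \eqref{eq:W0} contribute to $R(0)$ and $R'(0)$. We find $R(0)=-\tilde a^2m_{-1}/N=-\eta\alpha(\alpha-2)^2$, as required, and
\[
NR'(0)=\big[2\tilde a(\tilde a-2)-\tfrac12(3\tilde a+4)V'(0)\big]m_{-1}-2(\tilde a+1)(\tilde a-8)\,m_{-2}.
\]
Since $(\tilde a+1)(\tilde a-8)=(\alpha-1)^2(\alpha+2)(\alpha-4)$, this says
\begin{align*}
R'(0)&=\frac\eta\alpha\Big[2\tilde a(\tilde a-2)+(3\tilde a+4)\big(\alpha(u-2)+4\nu\big)-2(\alpha-1)(\alpha-4)(\alpha u+2\nu)\Big]\\
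&=\eta\big[4\nu(2\alpha-1)+u(\alpha^2+4\alpha-4)+2\alpha(\alpha^2-7\alpha+8)\big].
\end{align*}
The derivative at $0$ of the right-hand side of \eqref{eq:R} is
\[
\eta\big[\alpha u(u-2)+4(\nu+1)(2\alpha-1)-\alpha(u-\alpha)(u-6)-4(u-1)+2\alpha(\alpha-2)^2\big],
\]
which expands to the same expression.
\end{proof}

\begin{remark}
As an illustration, take $\beta=1$, $N=2$ and $a=b=0$. Then $C_2=\frac13$, $\rho=3-6\sigma$ and $V=-16\sigma$. Direct differentiation gives $\cL\rho=144\sigma^2$, in agreement with \eqref{eq:key}, and $\cK(\sigma^2)=0$.
\end{remark}

\subsection{Differential equations for general even $\beta$}\label{s2.4}
Lemma~\ref{L1} also gives the structural statement of \cite{RF21}, together with a three-term recursion for the operator.

\begin{proposition}\label{P1}
Let $\beta$ be a positive even integer, and take $n=\beta$ and $M=N-1$ in $\gamma_p$. Define $E_{-1}=0$, $E_0=1$ and
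\[
E_{p+1}=\Big[T+(p-\kappa)r+\big(p(\beta-p)+\kappa(1-\kappa)\big)\sigma'\Big]E_p+p(\beta+1-p)\gamma_p\,\sigma E_{p-1}.
\]
Then $E_{\beta+1}$ has order $\beta+1$, annihilates $\rho$ on $(0,1)$, and maps $W$ to a polynomial. The same holds for the ensemble with coupling $4/\beta$, after the substitution of Lemma~\ref{L4}\textup{(iii)}.
\end{proposition}

\begin{proof}
By \eqref{eq:rho}, $v_0$ is proportional to $\sigma^{1-\kappa}\rho$. Induction on \eqref{eq:sys} gives
\[
E_p\big(\sigma^{\kappa-1}v_0\big)=\sigma^{\kappa-1}v_p\prod_{i=0}^{p-1}(i+1)(\beta-i),
\]
and the right-hand side vanishes for $p=\beta+1$. For large $a,b$ we have $\rho\in C^{\beta+1}(\mathbb{R})$, so Lemma~\ref{L4} applies.
\end{proof}

\begin{remark}
Suppose $\beta$ is even and $a>\kappa-1$. Then $\rho$ is, up to a constant factor, the only solution of the form $w$ times a polynomial. Indeed, the coefficient of $x^{a+m}$ in $E_{\beta+1}x^{a+m}$ is $\prod_{p=0}^\beta[\kappa m+p(A+\beta-p)]$, which is positive for $m>0$. Some restriction on the parameters is needed in uniqueness statements of this kind (cf.\ \cite[Remark~2.1(3)]{RF21}). For $\beta=4$, $a=b=0$ and $N\geq2$, the factor $\cL$ annihilates the Jacobi polynomial $P^{(1,1)}_{2N-2}(1-2x)$, which is thus a second polynomial annihilated by $\cD_{4,N}$.
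\end{remark}

\subsection{The Laguerre and Gaussian ensemble differential equations}\label{s2.5}
As in \cite{RF21}, the other two weights are reached by a limit. For $x^ae^{-x}$, substitute $x\mapsto x/b$ and let $b\to\infty$. For $e^{-x^2}$, substitute $x\mapsto\frac12(1+x/\sqrt a)$, divide each operator of order $j$ by $(\sqrt a/2)^j$, and let $a=b\to\infty$.

By dominated convergence, the rescaled resolvents converge locally uniformly off the real axis. The operators of Theorems~\ref{T1} and~\ref{T2} converge too. If $2-8\sigma$ and $4\sigma$ in $\cK$ are written as $2\sigma'^2$ and $-2\sigma\sigma''$, then $\cK$, $\cL$ and the first line of \eqref{eq:D2} keep their form, with the following data, in which $X=x/(\kappa-1)$:
\[
\begin{array}{l|ccc}
&\sigma&Q&V\\\hline
\text{Laguerre}&x&x^2-2(a+2N)x+a^2&X^2-2(a_\beta+4N_\beta)X+\tilde a\\
\text{Gaussian}&1&4x^2-8N&4X^2-4(4N_\beta+1)/(\kappa-1)
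\end{array}
\]
The resolvent equations therefore pass to the limit, their right-hand sides being polynomials of bounded degree. Taking the jump across the support gives the equations for the densities.

The same argument applies to Proposition~\ref{P1} and, after the linear change of parameters, to its dual. In the recursion for $E_p$, the pair $(r,\gamma_p\sigma)$ becomes $(A-x,(\kappa M+p-1)x)$ in the Laguerre case and $(-2x,2(\kappa M+p-1))$ in the Gaussian case. In particular, this gives seventh-order Gaussian equations for $\beta=6$ and $2/3$, which we leave in recursive form.

\appendix
\section{Expanded Forms of the Operators}\label{A}
We check that the operators of Theorems~\ref{T1} and~\ref{T2} are those of \cite{RF21}. Write $z=\sigma'=1-2x$, so that $z^2=1-4\sigma$. For $\beta=2$, the coefficients of $\partial^3$, $\partial^2$ and $\partial$ can be read off from \eqref{eq:D2}, and the remaining term is
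\[
-zQ+\tfrac12\sigma Q'=\tfrac12\big[(a+b+2N)^2-4\big]z\sigma+\tfrac32(a^2-b^2)\sigma-a^2(1-x)+b^2x .
\]
This is the operator of \cite[Theorem~2.1]{RF21}.

For $\beta=1$ and $4$, successive differentiation gives
\begin{align*}
\cL&=4\sigma^2\partial^2+8\sigma z\partial-V,\\
\partial\cL&=4\sigma^2\partial^3+16\sigma z\partial^2+(8-48\sigma-V)\partial-V',\\
\partial^2\cL&=4\sigma^2\partial^4+24\sigma z\partial^3+(24-144\sigma-V)\partial^2-(48z+2V')\partial-V'',\\
\partial^3\cL&=4\sigma^2\partial^5+32\sigma z\partial^4+(48-288\sigma-V)\partial^3-(192z+3V')\partial^2+(96-3V'')\partial .
\end{align*}
Hence $\cK\cL=\sum_{j=0}^5c_j\,\sigma^j\partial^j$, where $c_5=4$, $c_4=40z$ and
\begin{align*}
c_3&=88-448\sigma-5V,\\
c_2&=z(16-368\sigma-22V)+3\sigma V',\\
c_1&=V^2-(14-72\sigma)V+8\sigma zV'-3\sigma^2V''-16+32\sigma+224\sigma^2,\\
c_0&=zV(V+4\sigma)-\sigma V'\big(\tfrac12V-2z^2\big)-2\sigma^2zV''.
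\end{align*}
Now put $e=\tilde c^2-9$, $S=\tilde a+\tilde b$, $\delta=\tilde a-\tilde b$, $f_\pm=\tilde a(1-x)\pm\tilde bx$ and $h_\pm=\tilde a^2(1-x)\pm\tilde b^2x$. Then
\begin{gather*}
V=f_+-e\sigma,\qquad V'=-\delta-ez,\qquad V''=2e,\qquad2f_+=S+\delta z,\qquad2f_-=\delta+Sz,\\
zf_+=f_--2\delta\sigma,\qquad f_+^2=h_+-\delta^2\sigma,\qquad zh_+=h_--2\delta S\sigma .
\end{gather*}
Substituting these relations, we obtain
\begin{align*}
c_3&=(5\tilde c^2-493)\sigma-5f_++88,\\
c_2&=41\delta\sigma+(19\tilde c^2-539)z\sigma-22f_-+16z,\\
c_1&=(\tilde c^4-64\tilde c^2+719)\sigma^2-\big[(\tilde c^2-45)(S-6)+\delta^2-248+(\tilde c^2-37)\delta z\big]\sigma\\
&\quad+h_+-14f_+-16,\\
c_0&=\tfrac12e(5\delta+ez)\sigma^2-\tfrac12\big[(3\tilde c^2-35)f_-+\tfrac72\delta S+4\delta+(4e+\tfrac32\delta^2)z\big]\sigma+h_- .
\end{align*}
These agree term by term with the operator of \cite[Theorem~2.2]{RF21}.

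\end{document}
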